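# Proper actions without SL(2,ℝ): virtually special groups and hyperbolic lattices of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocheński and Morita found reductive homogeneous spaces $G/H$ on which cocompact lattices of $\mathrm O(n,1)$, $n=2,3,4$, act properly although no non-compact semisimple subgroup of $G$ does. We prove this for every $n$, on the same family of spaces and with Zariski-dense image. We also show that every finitely generated virtually special group acts properly on such a space. Here $G$ can be any simple Lie group of sufficiently large real rank, and $H$ is semisimple. This proves three conjectures of Bocheński and Morita.

## 1. Introduction

Let $G$ be a linear reductive Lie group and $H$ a reductive subgroup. Let $\mathfrak a_H\subset\mathfrak a$ be maximal split abelian subalgebras of their Lie algebras, and let $W$ be the restricted Weyl group of $G$. An abstract group *acts properly on $G/H$* if it is isomorphic to a discrete subgroup of $G$ that does. We call $G/H$ **$\mathfrak{sl}_2$-free** if no connected non-compact semisimple subgroup of $G$ acts properly on it.

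### Previous results

Benoist [Be] determined when a non-abelian free group acts properly on $G/H$. Okuda showed that such a space is never $\mathfrak{sl}_2$-free if it is symmetric [O1], but can be in general [O2].

The strongest results we know are those of Bocheński and Morita [BM]. Let $X_m=G/H$, where $G=\mathrm O(m+1,m)$ or $\mathrm O(2m+1,\mathbb C)$ and
$$\mathfrak a_H=\{x\in\mathbb R^m : 2x_1+x_2+\dots+x_{m-1}=0\}.$$
They prove that $X_m$ is $\mathfrak{sl}_2$-free for $m\ge4$. For large $m$ they construct proper actions on $X_m$ of certain cocompact lattices of $\mathrm O(n,1)$, $n=2,3,4$. More generally they treat convex cocompact right-angled hyperbolic reflection groups, up to commensurability. They use deformations due to Danciger, Guéritaud and Kassel [DGK], and stop at $n=4$ because compact right-angled polytopes do not exist in higher dimensions. They leave open the following.

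1. For every $n$, does some cocompact lattice of $\mathrm O(n,1)$ act properly on an $\mathfrak{sl}_2$-free space? (Conjecture 5.5)
2. For every $n$, does some cocompact lattice of $\mathrm O(n,1)$ have arbitrarily small strictly dominated deformations in some $\mathrm O(N,1)$? (Conjecture 5.6)
3. Does every simple $G$ of large real rank have an $\mathfrak{sl}_2$-free space with a proper surface group action? (Conjecture 5.3)
4. Can the lattices acting on $X_m$ be Zariski dense? (Question 5.13, which they settle for $n=2$)

Proper actions of all right-angled Coxeter groups are constructed in [DGK], and Zariski-dense proper actions of higher-dimensional hyperbolic lattices in [KK]. Those constructions use spaces that are not $\mathfrak{sl}_2$-free.

### New results

**Theorem A.** Let $d\ge2$, and let $G$ be a connected linear simple Lie group of real rank at least $200(d+1)^3$. There is a connected semisimple subgroup $H$ such that $G/H$ is $\mathfrak{sl}_2$-free and every right-angled Coxeter group on at most $d$ generators acts properly on $G/H$.

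If a group $\Gamma$ has a finite-index subgroup that embeds in a finitely generated right-angled Coxeter group, then $\Gamma$ itself acts properly on these spaces for all large $d$.

The last statement covers all finitely generated virtually special groups [HW1, DJ]. Examples are finitely generated Coxeter groups [HW2], cubulated hyperbolic groups and all closed hyperbolic 3-manifold groups [Ag], and arithmetic lattices of simplest type in every $\mathrm O(n,1)$ [BHW]. So Theorem A answers 1 and 3 affirmatively.

For $j,\rho:\Gamma\to\mathrm O(N,1)$, let $\operatorname{Lip}(j,\rho)$ be the infimum of the Lipschitz constants of $(j,\rho)$-equivariant self-maps of $\mathbb H^N$. One says that $j$ *strictly dominates* $\rho$ if $\operatorname{Lip}(j,\rho)<1$. A *contracting family* for a cocompact lattice $\Gamma\subset\mathrm O(n,1)$ is a continuous path of representations $\rho_t:\Gamma\to\mathrm O(N,1)$, $0\le t<t_0$, such that $\rho_0$ is the standard inclusion and strictly dominates $\rho_t$ for all $t>0$.

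Call a cocompact lattice *filled* if it preserves a locally finite family of hyperplanes of $\mathbb H^n$ whose complementary components are bounded. All cocompact arithmetic lattices of simplest type are filled (§5), so filled lattices exist for every $n\ge2$.

**Theorem B.** Every filled lattice of $\mathrm O(n,1)$ has a torsion-free finite-index subgroup $\Gamma\subset\mathrm{SO}_0(n,1)$ with a contracting family in $\mathrm O(N,1)$, for some $N\ge n+2$.

This answers 2. The next theorem extends the criterion of [BM] from two factors to any number.

**Theorem C.** Let $\Gamma\subset\mathrm{SO}_0(n,1)$ be a cocompact lattice with a contracting family in $\mathrm O(N,1)$. Suppose that $L\subset G$ is connected and locally isomorphic to $\mathrm O(n,1)\times\mathrm O(N,1)^{k-1}$, with $\mathfrak a_L\subset\mathfrak a$ and $\mathfrak a_L\not\subset W\mathfrak a_H$. Then a finite-index subgroup of $\Gamma$ acts properly on $G/H$.

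We call a subgroup *Zariski dense* if its real Zariski closure contains the identity component of $G$.

**Theorem D.** Let $n\ge2$, and let $\Gamma$ and $N$ be those constructed in Theorem B. In each of the following cases, a finite-index subgroup of $\Gamma$ embeds as a Zariski-dense discrete subgroup of $G$ acting properly on the $\mathfrak{sl}_2$-free space $G/H$.

1. $G/H=X_m$, for any $m\ge N$.
2. $G$ is any connected linear simple Lie group of real rank at least $802(N+2)$, and $H$ is a suitable reductive subgroup with $\operatorname{rank}_{\mathbb R}H=\operatorname{rank}_{\mathbb R}G-1$.

This answers 4 in every dimension, for large $m$. Theorem C also strengthens Benoist's theorem for complex groups.

**Corollary E.** Let $G$ be a connected complex semisimple group and $H$ a real reductive subgroup. If a non-abelian free group acts properly on $G/H$, then so does a closed surface group of genus at least 2.

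Conjecture 5.1 of [BM] predicts that this implication fails for some $G/H$. We do not settle it, but Corollary E rules out complex semisimple $G$. We have not optimized any constants.

## 2. Separation of scales

Throughout, $G$ is connected or is one of the two orthogonal groups above. Let $\mu:G\to\overline{\mathfrak a^+}$ be the Cartan projection. Fix a $W$-invariant Euclidean norm on $\mathfrak a$ and put
$$\delta_H(g)=\operatorname{dist}(\mu(g),W\mathfrak a_H).$$
Then $\delta_H(\exp X)=\operatorname{dist}(X,W\mathfrak a_H)$ for $X\in\mathfrak a$. Multiplying $g$ on either side by elements of a fixed compact set changes $\delta_H(g)$ by a bounded amount. By the Benoist–Kobayashi criterion [Be, Kob], a discrete subgroup acts properly on $G/H$ if and only if $\delta_H$ tends to infinity on it.

Let $\Gamma$ be finitely generated, with word length $|\cdot|$. On finite-index subgroups we keep the same length function. Call a homomorphism $\sigma:\Gamma\to G$ *sharp* if $\delta_H(\sigma(\gamma))\ge\epsilon|\gamma|-C$ for some $\epsilon,C>0$. A sharp homomorphism has finite kernel and discrete image, and its image acts properly on $G/H$.

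A function $f:\Gamma\to\mathbb R$ has *rates in $[a,b]$*, where $0<a\le b$, if $a|\gamma|-C\le f(\gamma)\le b|\gamma|+C$ for some $C$.

**Lemma 2.1.** Let $E\subset\mathfrak a$ be a subspace and $\pi:E\to\mathbb R^k$ a linear map with $\pi(E\cap w\mathfrak a_H)\ne\mathbb R^k$ for every $w\in W$. There is $R\ge1$ such that a homomorphism $\sigma:\Gamma\to G$ is sharp whenever:

- $\sigma(\gamma)\in\Omega\exp(X(\gamma))\Omega$ for a compact set $\Omega$ and a map $X:\Gamma\to E$; and
- the $i$-th coordinate of $\pi\circ X$ has rates in $[a_i,b_i]$, with $a_i\ge Rb_{i+1}$ for $i<k$.

*Proof.* For each $w$, choose a non-zero linear form vanishing on $\pi(E\cap w\mathfrak a_H)$. Normalize it as
$$\phi_w(y)=y_i+\sum_{j>i}c_jy_j,$$
where $i$ and the $c_j$ depend on $w$. Take $R\ge1$ with $R\ge2\sum|c_j|$ for every $w$. Since $b_j\le a_i/R$ for $j>i$, we get
$$\phi_w(\pi X(\gamma))\ge\tfrac12a_i|\gamma|-C.$$
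The form $\phi_w\circ\pi$ vanishes on $E\cap w\mathfrak a_H$, so it extends to a linear form on $\mathfrak a$ vanishing on $w\mathfrak a_H$. It is therefore bounded by a constant times the distance to $w\mathfrak a_H$. As $W$ is finite, $\sigma$ is sharp. ∎

## 3. The homogeneous spaces

Let $G$ be connected, linear and simple, of real rank $r\ge9$. Its Lie algebra is classical, and acts on a vector space $V$ over $\mathbb K$, the reals, complex numbers or quaternions. There are two cases.

- $\mathfrak g=\mathfrak{sl}(V)$. Put $m=\lfloor\frac12\dim_{\mathbb K}V\rfloor$ and $\varepsilon=-1$. Choose independent vectors $e_1,f_1,\dots,e_m,f_m$ and a complement $V_1$ to their span.
- $\mathfrak g$ is defined by a non-degenerate $\varepsilon$-symmetric or $\varepsilon$-Hermitian form, $\varepsilon=\pm1$, of Witt index $m=r$. Choose mutually orthogonal hyperbolic pairs $(e_i,f_i)$, $1\le i\le m$, and let $V_1$ be their orthogonal complement.

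In both cases $m\ge r/2$. The real span $V_0$ of the $e_i,f_i$ carries the standard split $\varepsilon$-symmetric form. The Lie algebra $\mathfrak g_0$ of this form is $\mathfrak{so}(m,m)$ or $\mathfrak{sp}(2m,\mathbb R)$. It embeds in $\mathfrak g$, acting by zero on $V_1$.

For $x\in\mathbb R^m$, define $\Delta(x)\in\mathfrak g_0$ by $e_i\mapsto x_ie_i$ and $f_i\mapsto-x_if_i$. In the first case take $\mathfrak a$ to be the real trace-free diagonal matrices. In the second take $\mathfrak a=\Delta(\mathbb R^m)$.

A *neutral element* is the image of $\operatorname{diag}(1,-1)$ under an embedding $\mathfrak{sl}_2(\mathbb R)\to\mathfrak g$. If every neutral element $h$ is conjugate into $\mathfrak a_H$, then $G/H$ is $\mathfrak{sl}_2$-free. Indeed, every connected non-compact semisimple subgroup contains some unbounded subgroup $\exp(\mathbb Rh)$, and this subgroup fixes a point of $G/H$.

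**Proposition 3.1.** Let $s\ge2$ be an integer with $m\ge2(s+2)^2$. There is a connected semisimple subgroup $H\subset G$ with the following properties.

(a) Every neutral element is conjugate into $\mathfrak a_H$.

(b) If a subspace $E\subset\mathfrak a$ consists of operators on $V$ of $\mathbb K$-rank at most $2j$, then for all $w\in W$,
$$\dim(E\cap w\mathfrak a_H)\le2(s+2)^2+2j/s.$$

*Proof.* Choose $p\in\{s+1,s+2\}$ with $(-1)^p=\varepsilon$. Write $m=b+Mp$ with $2p^2-p<b\le2p^2$. Divide the coordinates of $\mathbb R^m$ into $b$ *free* coordinates and $M$ *blocks* of length $p$. Let $U$ be the space of vectors whose restriction to each block is an arithmetic progression, possibly constant.

The representation $\mathbb R^2\otimes\operatorname{Sym}^{p-1}\mathbb R^2$ of $\mathfrak{sl}_2(\mathbb R)\oplus\mathfrak{sl}_2(\mathbb R)$ preserves a non-degenerate $(-1)^p$-symmetric form. The two weight spaces of the first factor are isotropic and dual to each other. On one of them, the diagonal subalgebra acts with eigenvalues
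$$u+(p-1)v,\quad u+(p-3)v,\quad\dots,\quad u-(p-1)v\qquad(u,v\in\mathbb R).$$
These are all the arithmetic progressions of length $p$.

Put one copy of this representation on the part of $V_0$ belonging to each block. Put $\mathfrak{so}(b,b)$ or $\mathfrak{sp}(2b,\mathbb R)$ on the free part. This defines a semisimple subalgebra $\mathfrak h\subset\mathfrak g_0$ with $\mathfrak a_H=\Delta(U)$. The corresponding connected subgroup $H$ is closed and reductive, since $G$ is linear.

(a) A neutral element is conjugate into $\mathfrak a$, and its spectrum on $V$ is integral and symmetric. So it is conjugate to $\Delta(x)$ for some $x\in\mathbb Z^m$. For $l\ge1$, the multiplicity of the eigenvalue $l$ is at least that of $l+2$. Hence the multiset of non-zero $|x_i|$ is a union of finite strings $1,3,5,\dots$ and $2,4,6,\dots$.

From the top of each string, remove groups of $p$ consecutive terms until fewer than $p$ terms remain. The remaining entries, including the zeros, lie in $\{0,\dots,2p-2\}$. Now remove groups of $p$ equal entries for as long as possible. At most $(2p-1)(p-1)\le b$ entries remain.

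We have therefore removed at least $M$ arithmetic progressions of length $p$. Place $M$ of them in the blocks, and all other entries in the free coordinates. Permutations and even sign changes of $x$ are realized by conjugation. Using a free coordinate to correct the parity, we can make all block entries non-negative. The resulting vector lies in $U$.

(b) Since $W$ preserves rank, $w^{-1}E\cap\mathfrak a_H=\Delta(E')$, where every vector of the subspace $E'\subset U$ has at most $j$ non-zero coordinates. The support of a generic vector of $E'$ contains the supports of all the others. A non-zero arithmetic progression of length $p$ has at least $p-1\ge s$ non-zero terms. So $E'$ is supported on the free coordinates and at most $j/s$ blocks. Thus $\dim E'\le b+2j/s$. ∎

For $q<m$, let $\mathrm{SL}_q(\mathbb R)$ act on $V$ in the standard way on $e_1,\dots,e_q$, dually on $f_1,\dots,f_q$, and trivially on $V_1$ and the other $e_i,f_i$. As $G$ is linear, the derivative of this action integrates to a homomorphism
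$$\iota:\mathrm{SL}_q(\mathbb R)\to G.$$
It is injective, because it extends to $\mathrm{SL}_m(\mathbb R)$ with central kernel.

## 4. Proof of Theorem A

Let $\Lambda$ be a right-angled Coxeter group with generating set $S$. Adding direct factors $\mathbb Z/2$, we may assume $|S|=d$. Write $\alpha\sim\alpha'$ when two generators do not commute. Let $\widehat\Lambda=\Lambda\rtimes\operatorname{Aut}(S,\sim)$, generated by $S\cup\operatorname{Aut}(S,\sim)$.

For $t\ge3$, let $\alpha\in S$ act on $\mathbb R^S$ by
$$x_\alpha\mapsto-x_\alpha,\qquad x_{\alpha'}\mapsto x_{\alpha'}+tx_\alpha\quad(\alpha'\sim\alpha),$$
leaving the other coordinates fixed. Let $\operatorname{Aut}(S,\sim)$ permute the coordinates. The defining relations hold, so we obtain a representation $\tau_t$ of $\widehat\Lambda$. This is the dual form of the Tits–Vinberg family, which is also used in [DGK].

**Lemma 4.1.** The representation $\tau_t$ is faithful. The function $\log\|\tau_t(\gamma)\|$ has rates in $[d^{-1}\log(t-1),b_t]$ for some finite $b_t$.

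*Proof.* The upper bound follows from submultiplicativity. Let $\alpha_l\cdots\alpha_1$ be a reduced word in $S$, with $l\ge1$. Apply $\alpha_1,\dots,\alpha_l$ successively to $\mathbf 1=(1,\dots,1)$. Let $y_i$ be the $\alpha_i$-coordinate just before step $i$. We claim that $y_i\ge1$ and
$$y_i\ge(t-1)y_j\quad\text{if } j<i \text{ and either }\alpha_j=\alpha_i\text{ or }\alpha_j\sim\alpha_i.\tag{1}$$

We use induction on $i$. If $\alpha_i$ has not occurred before, then
$$y_i=1+t\sum_{j<i,\ \alpha_j\sim\alpha_i}y_j,$$
and the claim follows. Otherwise let $i'$ be its last previous occurrence. Then
$$y_i=-y_{i'}+t\Sigma,\qquad\Sigma=\sum_{i'<j<i,\ \alpha_j\sim\alpha_i}y_j.$$
The sum is non-empty because the word is reduced. By induction $\Sigma\ge y_{i'}$, so
$$y_i\ge(t-1)\Sigma\ge(t-1)y_{i'}.$$
This proves (1) for $j\ge i'$. For the relevant $j<i'$, use $y_j\le y_{i'}$. The claim is proved.

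Choose $i$ with $y_i$ maximal. Some letter occurs at least $l/d$ times, so $y_i\ge(t-1)^{l/d-1}$. By (1) and maximality, no later step changes the $\alpha_i$-coordinate. The final vector therefore has a coordinate equal to $-y_i$. Since $\operatorname{Aut}(S,\sim)$ fixes $\mathbf 1$ and acts faithfully, this gives both the lower bound and faithfulness. ∎

Now put
$$\nu=d+1,\qquad s=4\nu,\qquad k=4(s+2)^2+1,\qquad q=k\nu.$$
Since $\nu\ge3$,
$$2(s+2)^2<q=64\nu^3+64\nu^2+17\nu<100\nu^3\le m.$$
Take $H$ from Proposition 3.1. It does not depend on $\Lambda$, and $G/H$ is $\mathfrak{sl}_2$-free.

Embed $\mathrm{SL}_\nu(\mathbb R)^k$ block-diagonally in $\mathrm{SL}_q(\mathbb R)$. Let $E\subset\mathfrak a$ be the image of its diagonal subalgebra. Let $\pi:E\to\mathbb R^k$ record the first diagonal entry of each factor. Proposition 3.1(b), with $j=q$, gives
$$\dim(E\cap w\mathfrak a_H)\le\frac{k-1}2+\frac k2<k.$$
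So Lemma 2.1 applies and provides a constant $R$.

Put $\hat\tau_t=\tau_t\oplus\det\tau_t$, which takes values in $\mathrm{SL}_\nu(\mathbb R)$. Take $t_k=3$. Choose $t_{k-1},\dots,t_1\ge 3$ successively so that $d^{-1}\log(t_i-1)\ge Rb_{t_{i+1}}$. Define
$$\sigma=\iota\circ(\hat\tau_{t_1}\oplus\dots\oplus\hat\tau_{t_k}).$$
By the singular value decomposition in each factor, $\sigma(\gamma)\in\Omega\exp(X(\gamma))\Omega$, where $\Omega=\iota(\mathrm{SO}(\nu)^k)$, $X(\gamma)\in E$, and
$$\pi X(\gamma)=(\log\|\tau_{t_1}(\gamma)\|,\dots,\log\|\tau_{t_k}(\gamma)\|).$$
By Lemmas 2.1 and 4.1, $\sigma$ is faithful and sharp. Hence $\widehat\Lambda$ and all its subgroups act properly on $G/H$.

Finally, suppose that a subgroup of index $l$ in $\Gamma$ embeds in a right-angled Coxeter group $\Lambda_0$. Then $\Gamma$ embeds in the wreath product $\Lambda_0^l\rtimes\mathfrak S_l$. This is a subgroup of $\widehat\Lambda$ for $\Lambda=\Lambda_0^l$. ∎

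## 5. Proof of Theorem B

### Arithmetic lattices of simplest type are filled

This is well known (compare [BHW]), and we recall the argument. Let $f$ be a quadratic form of signature $(n,1)$ over a totally real number field $F$, whose other Galois conjugates are definite. Assume that $\mathrm O(f,\mathcal O_F)$ is cocompact. An example is $f=x_1^2+\dots+x_n^2-\sqrt2x_0^2$.

Let $v\in\mathcal O_F^{n+1}$ with $f(v)>0$. The other Galois conjugates of its orbit are bounded, so the orbit meets each bounded subset of $\mathbb R^{n+1}$ in a finite set. Thus the orbit of the hyperplane $v^\perp$ is locally finite.

Such hyperplanes are dense among all hyperplanes. By cocompactness, finitely many of their orbits suffice to separate the endpoints of every unit segment. The complementary components are convex, so they have diameter at most 1. Being filled passes to commensurable lattices, by taking finitely many translates of the family.

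### Bending

We use the bending construction of Thurston and Johnson–Millson [JM] in the following form. Let $\Gamma$ preserve a locally finite family $\mathcal P$ of hyperplanes of $\mathbb H^n$, together with a co-orientation of each. Call the complementary components *chambers*. Let $\sigma:\Gamma\to G$ be a homomorphism, and suppose that elements $r_P\in G$ satisfy
$$r_{\gamma P}=\sigma(\gamma)r_P\sigma(\gamma)^{-1},\qquad r_Pr_Q=r_Qr_P\ \text{ if }P\cap Q\ne\emptyset.\tag{2}$$
If a generic path from a chamber $A$ to a chamber $B$ crosses $P_1,\dots,P_l$, put
$$\beta(A,B)=r_{P_1}^{\pm1}\cdots r_{P_l}^{\pm1},$$
with signs given by the crossing directions.

This does not depend on the path. A generic homotopy either inserts or deletes a pair of opposite crossings, or passes through a codimension-two intersection. A small loop around such an intersection crosses each hyperplane containing it twice, in opposite directions, and the corresponding $r_P$ commute.

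We have $\beta(A,B)\beta(B,C)=\beta(A,C)$ and $\beta(\gamma A,\gamma B)=\sigma(\gamma)\beta(A,B)\sigma(\gamma)^{-1}$. So, for a base chamber $A_0$,
$$\gamma\mapsto\beta(A_0,\gamma A_0)\sigma(\gamma)$$
is a homomorphism, called the *bent representation*.

The difficulty is to satisfy (2) when hyperplanes cross at arbitrary angles. As in [DGK, §4], we colour the hyperplanes and use extra dimensions for the colours. The new step is to tilt the normal vectors into further dimensions, so that the normals of crossing hyperplanes become orthogonal.

### Step 1: a colouring that determines the angles

Let $\Gamma_0$ be filled by $\mathcal P$. By Selberg's lemma we may assume that $\Gamma_0$ is torsion-free and lies in $\mathrm{SO}_0(n,1)$. Let $T$ be the set of inner products of unit normals to pairs of hyperplanes of $\mathcal P$ that meet in $\mathbb H^n$. We allow equal hyperplanes, so $\pm1\in T$. By cocompactness and local finiteness, $\mathcal P$ has finitely many orbits and $T$ is finite.

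There is thus a finitely generated ring $\mathcal R\subset\mathbb R$ containing:

- all matrix entries of $\Gamma_0$;
- the coordinates of all unit normals to hyperplanes of $\mathcal P$;
- the inverses of all non-zero differences of elements of $T$.

Reduce modulo a maximal ideal of $\mathcal R$. The residue field is finite, and $T$ injects into it. Let $\Gamma$ be the kernel of reduction on $\Gamma_0$.

The two unit normals of a hyperplane have distinct reductions $\pm\bar v$, since $\langle\bar v,\bar v\rangle=1\ne-1$. Choose one element of each pair $\pm\bar v$ that occurs, and call the chosen elements *colours*. Each $P\in\mathcal P$ then has a unique unit normal $v_P$ that reduces to a colour $c(P)$. We have:

(i) $v_{\gamma P}=\gamma v_P$ and $c(\gamma P)=c(P)$ for $\gamma\in\Gamma$.

(ii) If $P$ and $Q$ meet, then $\langle v_P,v_Q\rangle$ is determined by $c(P)$ and $c(Q)$.

(iii) Distinct hyperplanes that meet have different colours.

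For (iii), equal colours would give $\langle v_P,v_Q\rangle=1$ by (ii), and hence $P=Q$.

### Step 2: commuting rotations

Let $\kappa$ be the number of colours. Define a symmetric matrix $(g_{cc'})$ as follows. Put $g_{cc}=\kappa$. For $c\ne c'$, put $g_{cc'}=-\langle v_P,v_Q\rangle$ if some $P,Q$ of colours $c,c'$ meet, and $g_{cc'}=0$ otherwise. This is well defined by (ii). The matrix is strictly diagonally dominant, so it is the Gram matrix of a basis $(u_c)$ of Euclidean $\mathbb R^\kappa$.

Let $(z_c)$ be an orthonormal basis of a second copy of $\mathbb R^\kappa$. Put $N=n+2\kappa$ and write
$$\mathbb R^{N,1}=\mathbb R^{n,1}\oplus\mathbb R^\kappa\oplus\mathbb R^\kappa.$$
The standard inclusion $\rho_0$ is trivial on the last two summands. Consider the oriented positive-definite planes
$$\Pi_P=\operatorname{span}(v_P+u_{c(P)},\ z_{c(P)}).$$
By (iii) and the choice of the $u_c$, **the planes $\Pi_P$ and $\Pi_Q$ are orthogonal whenever $P\ne Q$ meet**.

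Let $r_P$ rotate $\Pi_P$ through the angle $t$ and fix $\Pi_P^\perp$ pointwise. Then $r_P$ fixes $P\subset\mathbb H^n$ pointwise. Condition (2) holds for $\sigma=\rho_0$, by (i) and orthogonality. Let $\rho_t:\Gamma\to\mathrm{SO}_0(N,1)$ be the bent representation. It depends continuously on $t$.

### Step 3: contraction

Fix $0<t<\pi$. Define $\Phi:\mathbb H^n\to\mathbb H^N$ by
$$\Phi(x)=\beta(A_0,A)x\qquad(x\in\overline A).$$
If $x\in\overline A\cap\overline B$, then every hyperplane separating $A$ from $B$ contains $x$, so $\beta(A,B)$ fixes $x$. Hence $\Phi$ is well defined and continuous. It is $\rho_t$-equivariant and isometric on each closed chamber, so it is 1-Lipschitz.

There are finitely many orbits of chambers. Choose $D$ larger than all their diameters. A segment $I$ of length $D$ lies in no closed chamber, so it crosses some $P\in\mathcal P$ transversally at an interior point $x$. Let $\xi$ be its unit tangent vector at $x$. Choose chambers $A,B$ whose closures contain short subsegments of $I$ ending and starting at $x$, respectively.

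The hyperplanes separating $A$ from $B$ all contain $x$, and $P$ is one of them. Their planes $\Pi_Q$ are therefore mutually orthogonal. So $\beta(A,B)$ preserves $\Pi_P$ and rotates it through $\pm t$. The projection of $\xi$ to $\Pi_P$ is non-zero, because
$$\langle\xi,v_P+u_{c(P)}\rangle=\langle\xi,v_P\rangle\ne0.$$
Thus $\beta(A,B)\xi\ne\xi$. The path $\Phi(I)$ has length $D$ and has a corner at $\Phi(x)$, so its endpoints are at distance less than $D$.

Segments of length $D$ form a compact set modulo $\Gamma$. Hence this distance is always at most $\lambda D$, for some $\lambda<1$. Subdividing longer segments gives
$$d(\Phi(x),\Phi(y))\le\lambda\,d(x,y)+D.$$
Fix $o\in A_0$ and put $\ell_t(\gamma)=d(o,\rho_t(\gamma)o)$. Then $\ell_t\le\lambda\ell_0+D$.

Guéritaud and Kassel [GK, §7 and Cor. 1.12] prove the following. If $j$ is convex cocompact and $d(o,\rho(\gamma)o)\le\lambda\,d(o,j(\gamma)o)+O(1)$ with $\lambda<1$, then $\operatorname{Lip}(j,\rho)<1$. So $(\rho_t)$ is a contracting family. ∎

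## 6. Proofs of Theorem C and Corollary E

*Proof of Theorem C.* Let $(\rho_t)$ be the contracting family, and put $\ell_t(\gamma)=d(o,\rho_t(\gamma)o)$ for some $o\in\mathbb H^n$. By cocompactness, $\ell_0$ has rates in some interval $[a_1,b_1]$.

Convex cocompactness is an open condition, and $\operatorname{Lip}(j,\rho)$ is continuous on pairs with $j$ convex cocompact [GK, Prop. 1.5]. Thus $\operatorname{Lip}(\rho_t,\rho_0)\to\operatorname{Lip}(\rho_0,\rho_0)\le1$ as $t\to0$. Together with strict domination, this gives, for small $t>0$,
$$\lambda'_t\,\ell_0-C_t\le\ell_t\le\lambda_t\,\ell_0+C_t,\qquad \lambda_t<1,\quad\lambda'_t\to1.$$
So $\ell_0-\ell_t$ has rates in an interval $[a(t),b(t)]$, with $a(t)>0$ and $b(t)\to0$ as $t\to0$.

The group $L$ finitely covers its adjoint group $\overline L=\mathrm{SO}_0(n,1)\times\mathrm{SO}_0(N,1)^{k-1}$. Identify $E=\mathfrak a_L$ with $\mathbb R^k$. The Cartan projection in $\overline L$ of
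$$\bar\sigma=(\rho_0,\rho_{t_2},\dots,\rho_{t_k})$$
is then $X=(\ell_0,\ell_{t_2},\dots,\ell_{t_k})$. Put
$$\pi(x)=(x_1,\ x_1-x_2,\ \dots,\ x_1-x_k).$$
This is an isomorphism, and each $E\cap w\mathfrak a_H$ is a proper subspace of $E$. So Lemma 2.1 provides $R$. Choose small $t_2,\dots,t_k>0$ successively, with $a_1\ge Rb(t_2)$ and $a(t_i)\ge Rb(t_{i+1})$.

By Selberg's lemma, the preimage of $\bar\sigma(\Gamma)$ in $L$ has a torsion-free subgroup of finite index. That subgroup injects into $\overline L$. So $\bar\sigma$ lifts to $L$ on a finite-index subgroup of $\Gamma$. The lift is faithful, and it is sharp by Lemma 2.1. ∎

*Proof of Corollary E.* Let $w_0\in W$ be the longest element, and put $\mathfrak b=\ker(w_0+1)\subset\mathfrak a$. By [Be], a proper action of a non-abelian free group forces $\mathfrak b\not\subset W\mathfrak a_H$.

The element $w_0$ is the product of the reflections in a set of pairwise strongly orthogonal roots, Kostant's cascade [Kos]. Their coroots therefore span $\mathfrak b$. These roots give commuting copies of $\mathfrak{sl}_2(\mathbb C)\cong\mathfrak{so}(3,1)$. Replace the first copy by $\mathfrak{sl}_2(\mathbb R)$. We obtain a subgroup $L$ locally isomorphic to $\mathrm O(2,1)\times\mathrm O(3,1)^{k-1}$, with $\mathfrak a_L=\mathfrak b$.

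The reflection group of a right-angled hexagon has a contracting family in $\mathrm O(3,1)$, by [DGK, §4] (see [BM, §2.2]). Apply Theorem C to an orientable surface subgroup of finite index. ∎

## 7. Proof of Theorem D

We bend a second time, along many disjoint hypersurfaces. This strategy follows [JM] and [KK], and the use of large free quotients follows [Lu].

Keep the notation of §5. Fix $P\in\mathcal P$ meeting $\overline{A_0}$, and let $\Gamma_P$ be its stabilizer. Call a finite-dimensional real $\Gamma$-module *good* if it is a direct sum of modules, each of which is irreducible under every finite-index subgroup and has a non-zero $\Gamma_P$-fixed vector. Goodness passes to submodules and to finite-index subgroups.

**Lemma 7.1.** After replacing $\Gamma$ by a finite-index subgroup, there is, for each small $t\ge0$, a good representation $\rho'_t:\Gamma\to\mathrm{SO}_0(N,1)$ with
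$$d(o,\rho'_t(\gamma)o)=\ell_t(\gamma)+O(1).$$
Moreover $\rho'_0=\rho_0$.

*Proof.* For small $t$, the group $\rho_t(\Gamma)$ is convex cocompact and non-elementary. The isotropic lines of its limit set span an invariant Lorentzian subspace $Y_t$. Let $\rho'_t$ equal $\rho_t$ on $Y_t$ and be trivial on $Y_t^\perp$. The two actions agree on $\mathbb H^N\cap Y_t$, which gives the estimate. On the intersection of all subgroups of $\Gamma$ of index at most 2, every $\rho'_t$ takes values in $\mathrm{SO}_0(N,1)$.

Let $Y\subset Y_t$ be a non-zero subspace invariant under a finite-index subgroup. That subgroup has the same limit set, and the repelling lines of its loxodromic elements are dense in it. Some vector of $Y$ is therefore not orthogonal to one of these lines. Iterating the loxodromic element shows that $Y$ contains its attracting line. By minimality of the limit set, $Y=Y_t$.

Now let $\gamma\in\Gamma_P$ and $x\in P\cap\overline{A_0}$. A hyperplane $Q$ separating $A_0$ from $\gamma A_0$ meets $[x,\gamma x]\subset P$. It differs from $P$, since $\gamma$ preserves the sides of $P$. So $r_Q$ fixes $\Pi_P$ pointwise. Hence $\rho_t(\Gamma_P)$ fixes $v_P+u_{c(P)}$.

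This vector is not orthogonal to the attracting line of some loxodromic element of $\rho_0(\Gamma)$. By continuity of that line, its projection to $Y_t$ is non-zero for small $t$. The projection is the required fixed vector. ∎

**Lemma 7.2.** Let $G$ be linear semisimple and $\sigma:\Gamma\to G$ a homomorphism. Suppose that $\mathfrak g$ is generated as a Lie algebra by a good submodule $\mathfrak q$. Then, for some finite-index subgroup $\Gamma'$, the restriction $\sigma|_{\Gamma'}$ is a limit of Zariski-dense representations.

*Proof.* Passing to finite index, assume that the Zariski closure $J$ of $\sigma(\Gamma)$ is Zariski connected. For $\gamma\in\Gamma$, let $J_\gamma$ be the identity component of the Zariski closure of $\langle\sigma(\gamma)\rangle$. The $J_\gamma$ generate a connected normal algebraic subgroup $J'$ of $J$. By dimension, finitely many of them, say $J_{\gamma_1},\dots,J_{\gamma_a}$, already generate $J'$.

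The image of $\Gamma$ in $J/J'$ is a finitely generated linear torsion group, so it is finite by Schur's theorem. Hence $J'=J$. Consequently, any positive powers of $\sigma(\gamma_1),\dots,\sigma(\gamma_a)$ generate a Zariski-dense subgroup of $J$.

By (iii), the hyperplanes in the orbit $\Gamma P$ are pairwise disjoint. Let $\mathcal T$ be their dual tree, with a base vertex $x_0$. The group $\Gamma$ acts on it without inversions and with finite quotient. A region bounded by at most two disjoint hyperplanes contains arbitrarily large balls. So, by cocompactness, every vertex has degree at least 3.

Choose three edges at a representative of each vertex orbit. Enlarge $\mathcal R$ by inverting a non-zero coordinate of each non-zero difference of their normals, and reduce modulo a maximal ideal. The kernel $\Gamma_1$ is normal of finite index in $\Gamma$, and distinct chosen edges lie in distinct $\Gamma_1$-orbits. All vertices of $\Gamma_1\backslash\mathcal T$ thus have degree at least 3. This graph therefore has first Betti number at least 2. Replace the $\gamma_i$ by powers lying in $\Gamma_1$.

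For $l\ge1$, let $\Gamma'$ be the kernel of a composite of surjections
$$\Gamma_1\to\pi_1(\Gamma_1\backslash\mathcal T)\to(\mathbb Z/l)^2,$$
the first being the natural one. Then $\gamma_i^l\in\Gamma'$. The graph $\Gamma'\backslash\mathcal T$ is an $l^2$-fold cover of $\Gamma_1\backslash\mathcal T$, so it has more than $l^2$ edges outside a spanning tree. The paths from $x_0$ to the $\gamma_i^lx_0$ have $O(l)$ edges in total. For large $l$, we can therefore select $2\dim\mathfrak g$ edges outside both the spanning tree and the images of these paths.

The $j$-th selected edge and the spanning tree form a based loop. Lift it to a path from $x_0$ to $\zeta_jx_0$, with $\zeta_j\in\Gamma'$. This path crosses exactly one lift of a selected edge, once. Write that lift as $\eta_jP$, with $\eta_j\in\Gamma$.

Let $\mathfrak z\subset\mathfrak g$ be the space of $\Gamma_P$-fixed vectors. Given $Z_j\in\mathfrak z$, put
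$$r_{\gamma\eta_jP}=\sigma(\gamma\eta_j)\exp(Z_j)\sigma(\gamma\eta_j)^{-1}\qquad(\gamma\in\Gamma'),$$
and put $r_Q=1$ for all other $Q\in\Gamma P$. This is well defined and satisfies (2). Let $\sigma'$ be the bent representation of $\Gamma'$, with base chamber $x_0$.

We have $\sigma'(\gamma_i^l)=\sigma(\gamma_i^l)$. So the Zariski closure of $\sigma'(\Gamma')$ contains $J$, and hence $\sigma(\Gamma)$. Since $\sigma'(\zeta_j)=r_{\eta_jP}^{\pm1}\sigma(\zeta_j)$, it also contains every $\exp Z_j$.

Let the $Z_j$ consist of $\epsilon Z$ and $\sqrt2\,\epsilon Z$, for $Z$ in a basis of $\mathfrak z$, together with zeros. For every $\epsilon>0$, the Lie algebra of the Zariski closure then contains $\mathfrak z$ and all its $\Gamma$-translates. By goodness it contains $\mathfrak q$, and hence $\mathfrak g$. Finally, $\sigma'\to\sigma|_{\Gamma'}$ as $\epsilon\to0$. ∎

*Proof of Theorem D.* We first find a subgroup $L$ as in Theorem C.

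In case 1, take
$$L=\mathrm{SO}_0(1,n)\times\mathrm{SO}_0(N,1)\subset\mathrm O(m+1,m).$$
Then $\mathfrak a_L$ contains $(1,3,0,\dots,0)$. This vector is orthogonal to no signed permutation of $(2,1,\dots,1,0)$, so $\mathfrak a_L\not\subset W\mathfrak a_H$. Since $m\ge N\ge4$, the space $X_m$ is $\mathfrak{sl}_2$-free by [BM].

In case 2, put $k=401$ and $q=k(N+1)$, so that $q<m$. Embed
$$L=\mathrm{SO}_0(n,1)\times\mathrm{SO}_0(N,1)^{k-1}$$
block-diagonally in $\mathrm{SL}_q(\mathbb R)$, conjugate so that $\mathfrak a_L$ is diagonal, and apply $\iota$. Elements of $\mathfrak a_L$ have rank at most $4k$ on $V$. Let $H_0$ be given by Proposition 3.1 with $s=8$. Then
$$\dim(\mathfrak a_L\cap w\mathfrak a_{H_0})\le200+k/2<k=\dim\mathfrak a_L.$$
So a generic linear form $\phi$ on $\mathfrak a$ vanishing on $\mathfrak a_{H_0}$ vanishes identically on none of the spaces $w^{-1}\mathfrak a_L$. Put $H=\exp(\ker\phi)$. Then $\mathfrak a_H$ is a hyperplane and $\mathfrak a_L\not\subset W\mathfrak a_H$. The space $G/H$ is $\mathfrak{sl}_2$-free by Proposition 3.1(a).

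In both cases $L=\overline L$. The proof of Theorem C, with $\rho'_t$ in place of $\rho_t$, gives a sharp homomorphism
$$\sigma=(\rho_0,\rho'_{t_2},\dots,\rho'_{t_k}):\Gamma\to L,$$
where $k=2$ in case 1.

The standard module $V$ of $\mathfrak g$ splits under $L$ as $V'\oplus V''$, orthogonally when $\mathfrak g$ preserves a form. In case 1, $V'$ is spanned by $\mathbb R^{1,n}\oplus\mathbb R^{N,1}$. In case 2, it is spanned by the $e_i,f_i$ with $i\le q$. As real $\Gamma$-modules, $V'$ is good and self-dual, and $V''$ is trivial and non-zero.

Conjugation by $(-1)\oplus1$ is a non-trivial involution of the simple Lie algebra $\mathfrak g$. Let $\mathfrak q$ be its $(-1)$-eigenspace. Then $\mathfrak q+[\mathfrak q,\mathfrak q]$ is a non-zero ideal, so $\mathfrak q$ generates $\mathfrak g$. Also $\mathfrak q$ is good, being a submodule of
$$\operatorname{Hom}_{\mathbb R}(V',V'')\oplus\operatorname{Hom}_{\mathbb R}(V'',V').$$
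By Lemma 7.2, the restriction of $\sigma$ to some finite-index subgroup $\Gamma'$ is a limit of Zariski-dense representations.

We now use a theorem of Kassel and Tholozan [KT, Cor. 6.3]: when $\mathfrak a_H$ is a hyperplane, every representation sufficiently close to a faithful sharp one is sharp. So there is a Zariski-dense sharp representation of $\Gamma'$. Its kernel is finite, hence trivial because $\Gamma'$ is torsion-free. ∎
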